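\documentclass[aps,amsmath,amssymb,prl,preprint]{revtex4}

\newcommand{\db}{\bar\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Complex sine-Gordon-2: vorticity raising without axial symmetry
and the Morse index of multivortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a vorticity-raising transformation which acts on the complex
sine-Gordon-2 equation itself rather than on its Painlev\'e reduction. The
transformation requires two quadratures and never creates singularities.
Using its linearisation, we prove that every $n$-vortex solution, coaxial or
not, has Morse index $n(n-1)$, as was recently conjectured. We also find the
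number of unstable directions in each Fourier harmonic of the coaxial
vortex, and the energy of all multivortices in closed form.
\end{abstract}

\maketitle

\textbf{1.} The complex sine-Gordon-2 is an integrable field theory which
goes back to Sciuto and Getmanov \cite{Sciuto,G2}. On the plane of
$z=x+iy=re^{i\theta}$, its field equation reads
\begin{equation}\label{csg2}
\nabla^2\psi+\frac{(\nabla\psi)^2\,\overline{\psi}}{2-|\psi|^2}
+\tfrac12\psi(1-|\psi|^2)(2-|\psi|^2)=0,
\end{equation}
and the associated energy is
\[
E=\int\left\{\frac{|\nabla\psi|^2}{1-\tfrac12|\psi|^2}
+\tfrac12(1-|\psi|^2)^2\right\}\text{d}^2x .
\]
By an \emph{$n$-vortex} ($n\ge0$) we mean any smooth solution on the plane
with $|\psi|^2<2$ and
\begin{equation}\label{bc}
\psi=e^{in\theta}\left[1+\OO(r^{-1})\right],\qquad r\to\infty .
\end{equation}
(Throughout, $\OO(r^j)$ is a function whose derivatives of each order
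$i\ge0$ are $O(r^{j-i})$. Negative vorticities and other asymptotic phases
are obtained by conjugating $\psi$ and multiplying it by a constant.) The
\emph{Morse index} of a vortex is the largest dimension of a space of
smooth compactly supported perturbations on which the second variation of
$E$ is negative definite.

The coaxial vortices $\psi=Q_n^{1/2}(r)e^{in\theta}$ were found by
Barashenkov and Pelinovsky \cite{coaxial}, who used $2n$ Schlesinger maps of
the Painlev\'e-V. Olver and Barashenkov \cite{OB} showed that four maps
suffice to pass from $Q_n$ to $Q_{n+1}$. Clarkson, Dunning and Mitchell
\cite{CDM} have given this step explicitly and expressed $Q_n$ through
generalised Umemura polynomials. All these constructions act on an ordinary
differential equation, and so say nothing about angle-dependent
perturbations. The complex sine-Gordon-1, by contrast, has a
vorticity-raising transformation which needs no symmetry
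\cite{coaxial,noncoaxial}.

Recently, eq.\eqref{csg2} has attracted attention as a solvable counterpart
of the Ginzburg-Landau equation. Chen, Gui, Liu, Yang and Yang \cite{Chen}
found noncoaxial two- and three-vortices by the method of undetermined
coefficients, and predicted that the $n$-vortex has $n$ complex parameters.
They proved that the one-vortex is stable and conjectured that their
two-vortices have Morse index 2. Del Pino, Liu, Musso, Wei and Yang
\cite{dP} conjectured that the index is $n(n-1)$ for every $n$. (They proved
the analogous formula for the Ginzburg-Landau vortices with $n=2,3$.
According to the conditional, computer-assisted results of \cite{Rens}, it
fails for that equation at $n=7$.)

Our aim is to construct a vorticity-raising transformation for the full
equation \eqref{csg2} and to prove these two conjectures with its help. We
show that \emph{every $n$-vortex has Morse index $n(n-1)$}. For the coaxial
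$n$-vortex, the harmonic with azimuthal number $k\ge0$ contributes
$2\iota_{n,k}$ to the index, where
\begin{equation}\label{iota}
\iota_{n,k}=\max\left\{0,\ \min(k,n)-\lceil k/2\rceil\right\}.
\end{equation}
We also show that the energy of any $n$-vortex in the disc $r<R$ is
\begin{equation}\label{energy}
E_n=4\pi n^2\left(1+\ln\frac R4\right)
-4\pi\sum_{j=1}^{n}(2j-1)\ln(2j-1)+o(1),\qquad R\to\infty .
\end{equation}
The transformation is derived in sections 2 and 3, and eq.\eqref{energy} in
section 4. Section 5 reduces the index problem to the coaxial case, which is
solved in sections 6 and 7. The oscillatory solutions of \cite{OB} do not
satisfy \eqref{bc} and are not considered here.

\textbf{2.} Let $\partial=\partial_x-i\partial_y$ and
$\db=\partial_x+i\partial_y$, so that $\partial\db=\nabla^2$. We set
\[
u=\psi/\sqrt2,\qquad h=1-|u|^2,\qquad s=\db u/h,\qquad p=\partial u/h .
\]
Eq.\eqref{csg2} is then equivalent to the first-order system
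\begin{equation}\label{S}
\db u=(1-|u|^2)s,\qquad \partial s=u\,(2|u|^2+|s|^2-1).
\end{equation}
Since \eqref{csg2} is invariant under conjugation, the pair
$(\bar u,\bar p)$ solves \eqref{S} as well.

The system has two conservation laws. First, \eqref{S} gives
\begin{equation}\label{law1}
\partial(\bar us)=|s|^2-|u|^2+2|u|^4 .
\end{equation}
The right-hand side being real, there is a positive function $a$ with
$\db\ln a=-\bar us$. Second, using this equation for $a$, we find
\begin{equation}\label{law2}
\db(a^2u^2)=2a^2us\,(1-2|u|^2)=-\partial(a^2s^2).
\end{equation}

We will also need the fact that every smooth solution of \eqref{S} on the
whole plane satisfies
\begin{equation}\label{bound}
N\equiv|u|^2+|s|^2\le\tfrac12 .
\end{equation}
To see this, consider the vectors $\Phi=(\bar u,s)$ and
$\Phi^\perp=(\bar s,-u)$, which form an orthogonal basis of $\mathbb C^2$
wherever $N\ne0$. Eqs.\eqref{S} say that
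$\partial\Phi=u\bar s\,\Phi+(1-2|u|^2)\Phi^\perp$. Write
$\db\Phi=\alpha\Phi+\beta\Phi^\perp$; then $\db\ln N=\alpha+\bar us$. The
$\Phi$-component of the equality $\partial\db\Phi=\db\partial\Phi$ is
\[
\partial\alpha-|\beta|^2=\db(u\bar s)-(1-2|u|^2)^2 .
\]
Together with \eqref{law1}, this yields
\[
\nabla^2\ln N=2N-1+|\beta|^2\ge2N-1 .
\]
We finish as in Ahlfors' proof of the Schwarz lemma \cite{Ahlfors}. At a
positive maximum of $(R^2-r^2)^2N$ in the disc $r<R$ we have
$2N-1\le\nabla^2\ln N\le8R^2(R^2-r^2)^{-2}$. Hence $2R^4N(0)\le R^4+8R^2$.
The radius and the centre of the disc are arbitrary, and \eqref{bound}
follows. In particular, every solution of \eqref{S} on the plane has
$h\ge\frac12$ and gives a solution of \eqref{csg2} with $|\psi|\le1$.

\textbf{3.} By \eqref{law2}, a second quadrature produces a smooth complex
function $\mu$ with
\begin{equation}\label{mu}
\partial(a^2\mu)=2a^2u^2,\qquad \db(a^2\mu)=-2a^2s^2 .
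\end{equation}
Equivalently, $\partial\mu=2u^2+2u\bar s\mu$ and
$\db\mu=-2s^2+2\bar us\mu$. The value $\mu(0)$ is arbitrary. We define the
transformation by
\begin{equation}\label{T}
\hat u=\frac{\mu\bar u-s}{\rho},\qquad
\hat p=\frac{u+\mu\bar s}{\rho},\qquad \rho=\sqrt{1+|\mu|^2}.
\end{equation}
(Building a new solution from the potential of a conservation law is the
idea behind the Ehlers transformation of general relativity \cite{Geroch}.)
Note that $|\hat u|^2+|\hat p|^2=N$, and that eqs.\eqref{mu} can be written as
\begin{equation}\label{dmu}
\partial\mu=2\rho u\hat p,\qquad \db\mu=2\rho s\hat u .
\end{equation}
Substituting the derivatives from \eqref{S} and \eqref{mu}, we obtain
\begin{align*}
\partial\rho^2&=2\bar\mu u^2-2\mu\bar s^2+4|\mu|^2u\bar s
 =2\rho^2(\bar{\hat u}\hat p+u\bar s),\\
\partial(\rho\hat u)&=u(1-|s|^2)+\mu\bar s(1+|u|^2)
 =\rho(\hat p+u\bar s\hat u),\\
\db(\rho\hat p)&=s(1-|u|^2-2|s|^2)+\mu\bar u(2|u|^2+3|s|^2-1)
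 =\rho\left[(2N-1)\hat u+\bar us\hat p\right].
\end{align*}
Eliminating the derivatives of $\rho$ leaves
\begin{equation}\label{Shat}
\partial\hat u=(1-|\hat u|^2)\hat p,\qquad
\db\hat p=\hat u\,(2|\hat u|^2+|\hat p|^2-1),
\end{equation}
which is the system \eqref{S} for $(\bar{\hat u},\bar{\hat p})$. Thus, if
$\psi$ is any smooth solution on the plane with $|\psi|^2<2$, then
$\hat\psi=\sqrt2\,\hat u$ is another one, for every choice of $\mu(0)$.

The inverse of \eqref{T} is
\begin{equation}\label{Tinv}
\rho u=\hat p+\mu\bar{\hat u},\qquad \rho s=\mu\bar{\hat p}-\hat u .
\end{equation}
The function $b=(a\rho)^{-1}$ satisfies
$\partial\ln b=-\bar{\hat u}\hat p$, and \eqref{dmu} becomes
\begin{equation}\label{muhat}
\partial(b^2\mu)=2b^2\hat p^2,\qquad \db(b^2\mu)=-2b^2\hat u^2 .
\end{equation}
Eqs.\eqref{Shat},\eqref{muhat} are just eqs.\eqref{S},\eqref{mu} for the
triple $(\bar{\hat u},\bar{\hat p},-\bar\mu)$, and \eqref{T} applied to this
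triple gives $(-\bar u,-\bar s)$. Hence the above calculation also works
backwards: \eqref{Tinv} takes any solution of \eqref{Shat},\eqref{muhat} to
a solution of \eqref{S},\eqref{mu}.

We now apply the transformation to vortices, writing $\ell=2n+1$. For an
$n$-vortex, eqs.\eqref{bc} and \eqref{S} give
\[
s=-\frac{\sqrt2\,n}{r}e^{i(n+1)\theta}+\OO(r^{-2}),\qquad
1-2|u|^2=\OO(r^{-2}),\qquad a=a_0r^n\left[1+\OO(r^{-1})\right].
\]
The only $0$-vortex is the vacuum $\psi=1$. Indeed, the virial identity
(obtained by varying $E$ along $r\partial_r\psi$) bounds
$\int_{r<R}(1-|\psi|^2)^2\,\text{d}^2x$ by a constant times
$R^2\max_{r=R}\{|\nabla\psi|^2+(1-|\psi|^2)^2\}$, which is $O(R^{-2})$ when
$n=0$. So $|u|^2=\frac12$, and \eqref{bound} forces $s=p=0$. For the vacuum,
$\mu=z/2+\mu(0)$. For $n\ge1$, integrating \eqref{mu} gives
$a^2\mu=a_0^2z^\ell/(2\ell)+\OO(r^{2n})$. In either case,
\begin{equation}\label{muas}
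\mu=\frac{r}{2\ell}\,e^{i\ell\theta}+\OO(1),
\end{equation}
and \eqref{T} shows that $\hat\psi$ is an $(n+1)$-vortex.

Conversely, let $\hat\psi$ be any $(n+1)$-vortex. Then
$\hat p=\sqrt2(n+1)e^{in\theta}/r+\OO(r^{-2})$ and
$b=b_0r^{-n-1}[1+\OO(r^{-1})]$, so \eqref{muhat} has a solution with
$b^2\mu=b_0^2\bar z^{-\ell}/(2\ell)+\OO(r^{-\ell-1})$. This $\mu$ obeys
\eqref{muas}, and \eqref{Tinv} produces an $n$-vortex. Thus the $n$-vortices
are exactly the solutions obtained from the vacuum in $n$ steps. They form a
connected family, labelled by the $n$ successive values of $\mu(0)$.

The coaxial vortex results from choosing $\mu(0)=0$ at each step. In
general, if we write $u=\tilde ue^{in\theta}$,
$s=\tilde se^{i(n+1)\theta}$ and $\mu=\tilde\mu e^{i\ell\theta}$, the
angular component of \eqref{mu} is
\begin{equation}\label{ang}
r^{-1}(\ell-i\partial_\theta)\tilde\mu
=\tilde u^2+\tilde s^2+(\tilde u\bar{\tilde s}-\bar{\tilde u}\tilde s)\tilde\mu .
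\end{equation}
Suppose $\tilde u=U(r)$ and $\tilde s=S(r)$ are real, and $\mu(0)=0$. By
rotational invariance, $\tilde\mu=M(r)$, and \eqref{ang} determines $M$
without any integration. Letting $\hat u=\hat Ue^{i(n+1)\theta}$ and
$\hat p=\hat Pe^{in\theta}$, we arrive at an algebraic recursion:
\begin{equation}\label{rec}
M=\frac{r(U^2+S^2)}{\ell},\quad \hat U=\frac{MU-S}{\rho},\quad
\hat P=\frac{U+MS}{\rho},\quad
\hat S=\hat P-\frac{2(n+1)\hat U}{r(1-\hat U^2)} .
\end{equation}
It starts from $U=2^{-1/2}$, $S=0$ and keeps $Q_n=2U^2$ and $S/U$ rational.
The radial equation fixes the expansion at infinity of any rational solution
tending to 1, so these are the $Q_n$ of \cite{coaxial,OB}.

The functions in \eqref{rec} have definite signs:
\begin{equation}\label{signs}
U>0,\qquad S\le0,\qquad \hat P>0\qquad (r>0).
\end{equation}
Indeed, if $U>0$, then \eqref{S} and \eqref{bound} give
$(r^{n+1}S)'=r^{n+1}U(2U^2+S^2-1)\le0$. Hence $S\le0$, and $\hat U>0$ by
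\eqref{rec}. Likewise \eqref{Shat} gives $(r^{-n}\hat P)'\le0$, while
$\hat P>0$ for large $r$.

As a noncoaxial example, take the one-vortex $\psi=z/\sqrt{r^2+4}$. Here
\[
a^2=\frac{(r^2+8)^2}{r^2+4},\qquad
a^2\mu=\frac{z^3(r^2+16)}{6(r^2+4)}+\frac\gamma6,\qquad \gamma\in\mathbb C,
\]
and \eqref{T} yields the two-vortices of \cite{Chen}:
$\hat\psi=[z^2(r^2+24)+\gamma\bar z]\,\Delta^{-1/2}$, where
\[
\Delta=r^8+64r^6+1152r^4+9216r^2+36864
+2(r^2+16)\re(\bar\gamma z^3)+|\gamma|^2(r^2+4).
\]

\textbf{4.} As the first application, we compute the energy. We have
$E=2\int e\,\text{d}^2x$, with $e=|\nabla u|^2/h+\frac14(1-2|u|^2)^2$. Let
$\mathcal J[g]=\frac14(|\partial g|^2-|\db g|^2)$ be the Jacobian of a
function $g$, so that
$|\nabla u|^2=|\db u|^2+2\mathcal J[u]=|\partial u|^2-2\mathcal J[u]$.
Eq.\eqref{law1} and its counterpart for \eqref{Shat} give
\begin{align*}
e&=\tfrac14-N|u|^2-\nabla^2\ln a+2\mathcal J[u]/h,\\
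\hat e&=\tfrac14-N|\hat u|^2-\nabla^2\ln b-2\mathcal J[\hat u]/\hat h,
\end{align*}
where $\hat h=1-|\hat u|^2$. By \eqref{dmu},
$\mathcal J[\mu]/\rho^2=|u|^2|\hat p|^2-|s|^2|\hat u|^2=N(|u|^2-|\hat u|^2)$.
Therefore
\begin{equation}\label{diff}
\hat e-e=\nabla^2\ln\frac ab+\frac{\mathcal J[\mu]}{1+|\mu|^2}
-\frac{2\mathcal J[u]}{h}-\frac{2\mathcal J[\hat u]}{\hat h}.
\end{equation}
Each term here is a divergence, since
$\int K'(|g|^2)\mathcal J[g]\,\text{d}^2x=\frac12\oint K(|g|^2)\,\text{d}\arg g$
whenever $K(0)=0$. With the asymptotics of section 3, the integrals of the
four terms over $r<R$ are, up to $o(1)$,
\[
2\pi\ell,\qquad 2\pi\ell\ln\frac{R}{2\ell},\qquad
-2\pi n\ln2,\qquad -2\pi(n+1)\ln2 .
\]
Thus $E_{n+1}-E_n=4\pi\ell\,[1+\ln(R/4\ell)]+o(1)$, and summing over the
steps gives \eqref{energy}.

\textbf{5.} Next we show that all $n$-vortices have the same Morse index.
The strategy is that of Liu and Wei \cite{LW} for the real sine-Gordon
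equation: a linearised B\"acklund transformation fixes the number of zero
modes, and the index then cannot change along a connected family.

Let $\mathcal E[v]$ be the coefficient of $\epsilon^2$ in $\int e\,\text{d}^2x$
evaluated at $u+\epsilon v$. The divergence $\mathcal J[u]/h$ does not
contribute, and
\begin{equation}\label{E2}
\mathcal E[v]=\int\left\{\frac{|\db v+2s\re(\bar uv)|^2}{h}
+(2|u|^2+|s|^2-1)|v|^2+4[\re(\bar uv)]^2\right\}\text{d}^2x .
\end{equation}
Where $u\ne0$, we write $u=e^{i\varphi}\sin\chi$ and
$v=e^{i\varphi}(\xi\cos\chi+i\eta\sin\chi)$. Then
$e=|\nabla\chi|^2+f|\nabla\varphi|^2+\frac14\cos^22\chi$ with
$f=\tan^2\chi$. Up to a divergence, the integrand of $\mathcal E$ equals
\begin{equation}\label{polar}
|\nabla\xi|^2+q\xi^2+f|\nabla\eta|^2+2f_\chi\,\xi\,\nabla\varphi\cdot\nabla\eta,
\qquad q=\tfrac12f_{\chi\chi}|\nabla\varphi|^2-\cos4\chi .
\end{equation}
Here $f$ and $q$ are $1+\OO(r^{-2})$, and $\nabla\varphi=\OO(r^{-1})$.

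Let $\mathcal H$ be the Hilbert space of locally $H^1$ perturbations for
which $\xi$, $\nabla\xi$ and $\nabla\eta$ are square integrable near
infinity. Smooth compactly supported functions are dense in $\mathcal H$
(truncate $\eta$ and use a logarithmic cutoff). Adding a divergence, we can
take the integrand of $\mathcal E$ to be \eqref{polar} outside a large disc
and $|\nabla v|^2/h$ plus lower-order terms inside it. Hence $\mathcal E$ is
a coercive form plus a compact one on $\mathcal H$, and its index and kernel
are finite-dimensional.

The vortex depends continuously on its $n$ parameters, with all derivatives
on compact sets, and the estimates of section 3 are locally uniform in these
parameters. We use $v$ as the unknown inside a large disc and
$e^{in\theta}(\xi+i\eta)/\sqrt2$ outside a larger one. The two are close for
large $r$ and can be interpolated in between. The forms $\mathcal E$ of
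neighbouring vortices then act on one space and are continuous in the
operator norm. So the index is constant if the dimension of the kernel is.

Let $\mathcal K(u)$ be the real space of solutions $v=\OO(r^{-1})$ of the
linearised equation. We claim that the kernel is
$\mathbb R\,iu\oplus\mathcal K(u)$. For large $r$ the linearised equation is
\begin{equation}\label{jac}
\nabla^2\xi-q\xi=f_\chi\nabla\varphi\cdot\nabla\eta,\qquad
\nabla\cdot(f\nabla\eta+f_\chi\xi\nabla\varphi)=0 .
\end{equation}
If $v\in\mathcal K(u)$, the first equation gives $\xi=\OO(r^{-3})$, so
$v\in\mathcal H$. Conversely, take a solution in $\mathcal H$, rescale the
annulus $R<r<2R$ to unit size, and let $\varepsilon=1/R$, $\zeta=R\xi$.
Eqs.\eqref{jac} become
\[
\varepsilon^2\nabla^2\zeta-q\zeta=\varepsilon f_\chi\nabla\varphi\cdot\nabla\eta,
\qquad
\nabla\cdot(f\nabla\eta+\varepsilon f_\chi\zeta\nabla\varphi)=0,
\]
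and all derivatives of the coefficients are bounded uniformly in $R$. Put
\[
I_j=\int\left(\varepsilon^2|\nabla^{j+1}\zeta|^2+|\nabla^j\zeta|^2
+|\nabla^{j+1}\eta|^2\right).
\]
The integral $I_0$ is bounded by the squared norm in $\mathcal H$. For
$j\ge1$, differentiate the equations $j$ times. Test the second and then the
first against the corresponding derivatives of $\eta$ and $\zeta$,
multiplied by a squared cutoff. This bounds $I_j$, uniformly in
$\varepsilon$, by a constant times $I_0+\dots+I_{j-1}$ on a slightly larger
annulus. By Sobolev's inequality, $\xi$ and $\nabla\eta$ are $\OO(r^{-1})$.
Eqs.\eqref{jac} now give $\xi=\OO(r^{-2})$ and then
$\nabla^2\eta=\OO(r^{-4})$. The logarithmic potential of such a source is a
multiple of $\ln r$ plus $\OO(r^{-1})$. Since $\nabla\eta$ is square
integrable, $\eta=\mathrm{const}+\OO(r^{-1})$, which proves the claim.

It remains to find $\dim\mathcal K(u)$. The calculations leading from
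\eqref{S},\eqref{mu} to \eqref{Shat},\eqref{muhat} and back are identities
between the fields and their first derivatives, so they can be linearised.
Denote by $v,\sigma,\nu,\hat v,\hat\sigma$ the variations of
$u,s,\mu,\hat u,\hat p$. If $v\in\mathcal K(u)$, then $\sigma=\OO(r^{-2})$.
The variation $\nu$ is found from the compatible equations
\begin{equation}\label{nu}
\partial(a^2\nu)=a^2\left[4uv+2\mu(v\bar s+u\bar\sigma)\right],\qquad
\db(a^2\nu)=a^2\left[-4s\sigma+2\mu(\bar vs+\bar u\sigma)\right].
\end{equation}
Both brackets are $\OO(r^{-1})$, and $a^2\sim a_0^2r^{2n}$. For $n\ge1$,
\emph{all} solutions $\nu$ are therefore $\OO(1)$. The same is true for
$n=0$, because \eqref{jac} shows that $\mathcal K=0$ for the vacuum. By
\eqref{T} and \eqref{muas}, $\hat v\in\mathcal K(\hat u)$.

In the opposite direction, let $\hat v\in\mathcal K(\hat u)$. Linearising
\eqref{muhat} gives $\nabla(b^2\nu)=b^2\,\OO(r^{-1})$, with
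$b^2\sim b_0^2r^{-2n-2}$. \emph{Exactly one} solution $\nu$ is $\OO(1)$, and
\eqref{Tinv} then gives $v\in\mathcal K(u)$. Hence $(v,\nu)\mapsto\hat v$ is
a bijection. As $\nu$ contains one complex constant of integration,
$\dim\mathcal K(\hat u)=\dim\mathcal K(u)+2$. Thus the kernel has dimension
$2n+1$ for every $n$-vortex, and all $n$-vortices have the same index as the
coaxial one.

\textbf{6.} From now on $u$ and $\hat u$ are the coaxial vortices
\eqref{rec}. The harmonic with azimuthal number $k\ge1$ consists of the
perturbations
\begin{equation}\label{mode}
v=e^{in\theta}(v_1\cos k\theta+iv_2\sin k\theta)
\end{equation}
with real $\bv=(v_1,v_2)$, and of their copies rotated through $\pi/2k$.
Different harmonics and different copies are orthogonal with respect to
$\mathcal E$. We define $\iota_{n,k}$ as the index of $\mathcal E$ on the
functions \eqref{mode}, where \eqref{E2} reduces to
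\[
\mathcal E=\pi\int\left\{\frac{|\bv'-A\bv|^2}{h}+\bv\cdot C\bv\right\}r\,\text{d}r,
\]
\[
A=\begin{pmatrix}n/r-2US&k/r\\ k/r&n/r\end{pmatrix},\qquad
C=\diag(6U^2+S^2-1,\ 2U^2+S^2-1).
\]
We write $\sigma,\nu,\hat v,\hat\sigma$ in the form \eqref{mode} too, with
the prefactors $e^{i(n+1)\theta}$, $e^{i\ell\theta}$, $e^{i(n+1)\theta}$,
$e^{in\theta}$ and the vectors $\bs,\bn,\hat\bv,\hat\bs$, respectively. The
linearisation of \eqref{S} is
\begin{equation}\label{ham}
\bv'=A\bv+h\bs,\qquad (r\bs)'=-rA\bs+rC\bv .
\end{equation}
Similarly, \eqref{Shat} gives $\hat\bv'=\hat A\hat\bv+\hat h\hat\bs$, with a
matrix $\hat A$ whose entries we will not need.

The Dirichlet problem in a small disc is uniquely solvable, so the solutions
\eqref{mode} which are smooth at the origin form a two-dimensional space. We
write them as $\bv=V(r)\bx$, $\bs=\Sigma(r)\bx$, with $\bx\in\mathbb R^2$.
The matrix $r(V^T\Sigma-\Sigma^TV)$ is constant and vanishes at $r=0$. Hence
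$V^T\Sigma$ is symmetric, and $\Sigma$ maps $\ker V$ bijectively onto
$\ker V^T$. By the Morse index theorem \cite{Smale}, the number of negative
Dirichlet eigenvalues in a disc equals the sum of the nullities in all
smaller concentric discs. Therefore
\begin{equation}\label{morse}
\iota_{n,k}=\sum_{r>0}\dim\ker V(r),
\end{equation}
and the sum is finite by section 5.

Assume that $k\ne\ell$. For each smooth solution \eqref{mode},
eqs.\eqref{nu} have a smooth solution $\nu$ of the stated form, obtained by
projecting any solution onto it. Linearising \eqref{T} and \eqref{ang}, we get
\begin{align}
\rho\hat\bv&=MJ\bv-\bs+D\bn,\qquad
\rho\hat\bs=\bv+MJ\bs+\diag(-\hat U/\rho,\,S)\,\bn,\nonumber\\
B_0\bn&=2r\left(Uv_1+S\sigma_1,\ \rho\hat Pv_2-\rho\hat U\sigma_2\right),
\label{nualg}
\end{align}
where
\[
J=\diag(1,-1),\qquad D=\diag(\hat P/\rho,\,U),\qquad
B_0=\begin{pmatrix}\ell&k\\k&\ell\end{pmatrix}.
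\]
Since $B_0$ is invertible, \eqref{nualg} determines $\bn$. Solving the first
equation for $\bs$, and using \eqref{rec} together with
$\rho U=\hat P+M\hat U$ and $\rho S=M\hat P-\hat U$, we bring these relations
to the equivalent form
\begin{subequations}\label{lin}
\begin{align}
\bs&=MJ\bv+D\bn-\rho\hat\bv,\label{lina}\\
\hat\bs&=\rho\bv-F\bn-MJ\hat\bv,\label{linb}\\
B\bn&=D\bv+F\hat\bv .\label{linc}
\end{align}
\end{subequations}
Here
\[
F=\diag(-S/\rho,\ \hat U),\qquad B=\frac{B_0}{2r\rho^2}+\frac{DF}{\rho}.
\]
If $\hat\bv=\hat\bs=0$ at some $r>0$, then \eqref{linb} and \eqref{linc} give
$B_0\bn=0$, whence $\bv=\bs=0$. Consequently $\hat\bv=\hat V(r)\bx$ runs over
all smooth solutions for the $(n+1)$-vortex, and $\iota_{n+1,k}$ is given by
\eqref{morse} with $\hat V$ in place of $V$.

The key observation is that both counts are encoded in a single quadratic
form on $\mathbb R^4$,
\[
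Z_r(\bx,\bn)=\bv\cdot\bs-M\bv\cdot J\bv-2\bn\cdot D\bv+\bn\cdot B\bn,
\qquad \bv=V\bx,\quad\bs=\Sigma\bx,
\]
in which $\bn$ is an independent variable. We denote the solution of
\eqref{nualg} by $\bn(r,\bx)$. For this value of $\bn$, eqs.\eqref{lin} give
\begin{equation}\label{onshell}
Z_r\big(\bx,\bn(r,\bx)\big)=-\hat\bv\cdot(\rho\bv-F\bn)
=-\hat\bv\cdot\hat\bs-M\hat\bv\cdot J\hat\bv .
\end{equation}
The kernel of $Z_r$ is determined by $V^T(\bs-MJ\bv-D\bn)=0$ and
$B\bn=D\bv$. The first condition means that $\bs-MJ\bv-D\bn=\Sigma\bx_0$ for
some $\bx_0\in\ker V$. The pair $(\bx-\bx_0,\bn)$ then satisfies
\eqref{lina} and \eqref{linc} with $\hat\bv=0$. Hence the kernel is the sum
of the two subspaces
\[
\{(\bx,0):\ \bx\in\ker V\},\qquad
\{(\bx,\bn(r,\bx)):\ \bx\in\ker\hat V\}.
\]

Consider the derivative $\partial_rZ_r$ on this kernel (the crossing form,
in the terminology of \cite{RS}). On the first subspace it equals
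$h|\bs|^2$, by \eqref{ham}. On the second it equals $-\hat h|\hat\bs|^2$.
This follows by differentiating \eqref{onshell}; the derivative of
$\bn(r,\bx)$ drops out because the vector lies in the kernel. So
$\partial_rZ_r$ is positive definite on one subspace and negative definite
on the other. The sum is therefore direct, and the crossing form is
nondegenerate.

Let $m(r)$ be the number of negative eigenvalues of $Z_r$. By first-order
perturbation theory, $m$ changes by $\dim\ker\hat V-\dim\ker V$ as $r$
increases through a point where $Z_r$ degenerates. Thus,
\begin{equation}\label{count}
\iota_{n+1,k}-\iota_{n,k}=m(\infty)-m(0+).
\end{equation}

\textbf{7.} To evaluate \eqref{count} we need only the behaviour at the two
ends. For small and for large $r$ the matrices $V$ and $B$ are invertible.
Completing the square in $\bn$, we see that $m(r)$ is the total number of
negative eigenvalues of $B$ and $W-G$, where
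\[
W=\Sigma V^{-1},\qquad G=MJ+DB^{-1}D .
\]
By \eqref{ham}, $(rW)'=r(C-AW-WA-hW^2)$. Hence, for any function $\bw$ on an
interval $[r_0,R]$ where $V$ is invertible,
\begin{equation}\label{trial}
\big[r\,\bw\cdot W\bw\big]_{r_0}^{R}\le
\int_{r_0}^R\left\{\frac{|\bw'-A\bw|^2}{h}+\bw\cdot C\bw\right\}r\,\text{d}r,
\end{equation}
the difference of the two sides being
$\int h^{-1}|\bw'-A\bw-hW\bw|^2\,r\,\text{d}r$.

We start with large $r$. Here $U$ and $\hat U$ equal
$2^{-1/2}+\OO(r^{-2})$, so that
\[
S=-\frac{\sqrt2\,n}{r}+\OO(r^{-3}),\quad
\hat P=\frac{\sqrt2(n+1)}{r}+\OO(r^{-3}),\quad
M,\rho=\frac{r}{2\ell}+\OO(r^{-1}).
\]
It follows that
\[
2r\rho^2B=\begin{pmatrix}\ell+O(r^{-2})&k\\k&\ell+2r\rho U\hat U\end{pmatrix}
\]
is positive definite. Also, $G_{11}=r/(2\ell)+O(r^{-1})$,
$G_{12}=O(r^{-1})$, and
\[
G_{22}=-M+\frac{2r\rho^2U^2}{2r\rho U\hat U+\ell-k^2/\ell+O(r^{-2})}
=\frac{\hat P}{\hat U}-\frac{\ell-k^2/\ell}{r}+O(r^{-3})
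=\frac{1+k^2/\ell}{r}+O(r^{-3}).
\]
Fix a large $r_0$ and use \eqref{trial} with
\[
w_1=\alpha\max(0,\,r-R+1),\qquad w_2=\beta\,\frac{r^k-r_0^k}{R^k-r_0^k}.
\]
By \eqref{S}, $C_{22}=[S'+(n+1)S/r]/U=-2n^2/r^2+O(r^{-4})$. As $R\to\infty$,
the coefficient of $\beta^2$ in the integral therefore tends to
\[
\frac{2k^2+2(k-n)^2-2n^2}{2k}=2(k-n).
\]
The coefficients of $\alpha^2$ and $\alpha\beta$ are $O(R)$ and $O(1)$.
Consequently, at $r=R$,
\[
R\,\bw\cdot(W-G)\bw\le-\frac{1+o(1)}{2\ell}R^2\alpha^2+O(1)|\alpha\beta|
-\left[\frac{(\ell-k)^2}{\ell}+o(1)\right]\beta^2 .
\]
Since $k\ne\ell$, the matrix $W-G$ is negative definite, and $m(\infty)=2$.

As $r\to0$, we have $2rB\to B_0$. So $B$ has no negative eigenvalue if
$k<\ell$, and one if $k>\ell$. Let $\mathbf e_\pm=(1,\pm1)$. The Dirichlet
problem in a small disc tends, after rescaling, to that for the Laplace
equation, whose solutions \eqref{mode} are $\bv=r^{|n\pm k|}\mathbf e_\pm$.
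Since $hW=V'V^{-1}-A$, it follows that
\begin{equation}\label{Wzero}
rhW\mathbf e_+\to0,\qquad rhW\mathbf e_-\to2\max(0,k-n)\,\mathbf e_- .
\end{equation}
We use \eqref{trial} with $r_0\to0$ and
$\bw=\alpha(r/R)^{n+k}\mathbf e_++\beta(r/R)^{n-k}\mathbf e_-$, taking
$\beta=0$ if $k>n$. By \eqref{Wzero}, the boundary term at $r_0$ vanishes in
the limit. Also $\bw'-A\bw=(2USw_1,0)$.

If $n\ge1$, then $US=O(r^3)$, $C=-I+O(r^2)$ and $G=O(r^3)$. Hence
$\bw\cdot(W-G)\bw\le-cR|\bw|^2$ at $r=R$, with some $c>0$. If $n=0$, then
$k\ge2$, $S=0$ and $C=\diag(2,0)$. In this case \eqref{trial} gives
$\mathbf e_+\cdot W\mathbf e_+\le R/(k+1)$, whereas
$\mathbf e_+\cdot G\mathbf e_+=2R/(k+1)+o(R)$ and $G=O(R)$. In both cases,
$W-G$ is negative definite when $k\le n$. When $k>n$, it is negative on
$\mathbf e_+$ and, by \eqref{Wzero}, positive on $\mathbf e_-$. Adding the
contribution of $B$, we find $m(0+)=1$ for $n<k<\ell$, and $m(0+)=2$ for
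$k\le n$ and for $k>\ell$. Thus \eqref{count} becomes
\begin{equation}\label{step}
\iota_{n+1,k}-\iota_{n,k}=
\begin{cases}1,& n<k\le2n,\\ 0,& 1\le k\le n\ \text{ or }\ k>2n+1.\end{cases}
\end{equation}

Two harmonics remain, and both are handled by positive solutions, as is
standard for the Ginzburg-Landau vortex \cite{dPFK}. A point has zero
capacity, so it is enough to consider perturbations vanishing near the
origin, for which \eqref{polar} applies.

Let $k=\ell$. The choice $v=\sigma=0$, $\nu=a^{-2}$ solves \eqref{nu} and
corresponds to $\bn=a^{-2}\mathbf e_-$. It gives the zero mode
$\hat\bv=(a^2\rho)^{-1}(\hat P/\rho,\,-U)$ of the $(n+1)$-vortex. In the
variables of \eqref{polar}, this mode is
$(\xi_*\cos k\theta,\ \eta_*\sin k\theta)$, and $\xi_*>0>\eta_*$ by
\eqref{signs}. Substitute $\xi=g_1\xi_*\cos k\theta$ and
$\eta=g_2\eta_*\sin k\theta$ into the form \eqref{polar} for $\hat u$.
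Integrating by parts, we obtain
\[
\mathcal E=\pi\int\left\{\xi_*^2g_1'^{\,2}+f\eta_*^2g_2'^{\,2}
-\frac{(n+1)k}{r^2}f_\chi\,\xi_*\eta_*(g_1-g_2)^2\right\}r\,\text{d}r\ge0 .
\]
Hence $\iota_{n+1,2n+1}=0$.

Finally, let $k=0$. Then $\xi$ and $\eta$ decouple in \eqref{polar}, and the
$\eta$-part is nonnegative. The function $\chi$ satisfies $0<\chi\le\pi/4$ and
\[
\nabla^2\chi=g(r,\chi),\qquad
g=\frac{n^2\sin\chi}{r^2\cos^3\chi}-\frac{\sin4\chi}{4},
\]
while $q=g_\chi$. The ratio $g/\chi$ increases with $\chi$ on $(0,\pi/4]$.
Therefore $(-\nabla^2+q)\chi=\chi g_\chi-g\ge0$ (cf.\ \cite{BO}), and the
substitution $\xi=g_1\chi$ shows that the $\xi$-part is nonnegative too.

The vacuum has $\iota_{0,k}=0$ for all $k$. By \eqref{step},
$\iota_{n,2n+1}=0$, so the step from $n$ to $n+1$ adds nothing in the
harmonic $k=2n+1$ either. Thus this step adds one negative direction in each
of the harmonics $k=n+1,\dots,2n$, together with its rotated copy, and none
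elsewhere. It follows that $\iota_{n,k}$ is the number of integers $j<n$ with
$j<k\le2j$, which is eq.\eqref{iota}. The Morse index of the coaxial
$n$-vortex is
\[
2\sum_{k\ge1}\iota_{n,k}=2\sum_{j=0}^{n-1}j=n(n-1),
\]
and by section 5 this is the index of every $n$-vortex.

In particular, the second variation is nonnegative only for the vacuum and
the one-vortex. The coaxial two-vortex is unstable in the harmonic $k=2$
alone, and the three-vortex in $k=2,3,4$. The four-vortex is the first to
have a harmonic with $\iota_{n,k}>1$: here $\iota_{4,k}=1,1,2,1,1$ for
$k=2,\dots,6$.

\begin{thebibliography}{99}

\bibitem{Sciuto} S. Sciuto, Phys. Lett. B \textbf{90}, 75 (1980).

\bibitem{G2} B.S. Getmanov, Theor. Math. Phys. \textbf{48}, 572 (1981).

\bibitem{coaxial} I.V. Barashenkov and D.E. Pelinovsky, Phys. Lett. B
\textbf{436}, 117 (1998).

\bibitem{OB} N. Olver and I.V. Barashenkov, Theor. Math. Phys.
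\textbf{144}, 1223 (2005).

\bibitem{CDM} P.A. Clarkson, C. Dunning and B. Mitchell, \emph{B\"acklund
transformations of the fifth Painlev\'e equation}, arXiv:2611.18335.

\bibitem{noncoaxial} I.V. Barashenkov, V.S. Shchesnovich and R. Adams,
\emph{Noncoaxial multivortices in the complex sine-Gordon theory on the
plane}, arXiv:nlin/0202018.

\bibitem{Chen} S. Chen, C. Gui, Y. Liu, J. Yang and W. Yang, \emph{Symmetry
breaking for the complex sine-Gordon equation}, arXiv:2606.14104.

\bibitem{dP} M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang,
\emph{Nondegeneracy and Morse index of Ginzburg-Landau vortices},
arXiv:2608.04976.

\bibitem{Rens} D. Rens, \emph{Computer-assisted Morse indices of nonmagnetic
Ginzburg-Landau vortices of degrees four through eight}, arXiv:2612.04434.

\bibitem{Ahlfors} L.V. Ahlfors, Trans. Amer. Math. Soc. \textbf{43}, 359
(1938).

\bibitem{Geroch} R. Geroch, J. Math. Phys. \textbf{12}, 918 (1971).

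\bibitem{LW} Y. Liu and J. Wei, \emph{A complete classification of finite
Morse index solutions to elliptic sine-Gordon equation in the plane},
arXiv:1806.06921.

\bibitem{Smale} S. Smale, J. Math. Mech. \textbf{14}, 1049 (1965).

\bibitem{RS} J. Robbin and D. Salamon, Topology \textbf{32}, 827 (1993).

\bibitem{dPFK} M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not.
\textbf{2004}, 1511 (2004).

\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).

\end{thebibliography}

\end{document}
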